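\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathrm{A}}
\newcommand{\ABM}{\mathrm{A}^{\mathrm{BM}}_{N}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\BN}{\mathcal{B}N}
\newcommand{\BT}{\mathcal{B}T}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mov}{\mathfrak{m}}
\newcommand{\fix}{\mathfrak{f}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\spc}{\mathrm{sp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem{ipr}[ithm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
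\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{A Short Proof of the Virtual Localisation Formula\\
for $SL_{\eta}$-Oriented Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of D'Angelo's virtual localisation formula for actions
of the normaliser $N$ of the torus in $SL_2$, with coefficients in any
$SL_\eta$-oriented ring spectrum. The Euler classes in the denominators are
controlled by one divisibility relation in $\eta$-periodic cohomotopy, which
is checked over fields. The formula is then obtained by following a class
supported on the fixed locus through the five maps that define the virtual
class. We use neither a computation of the cohomology of $\BN$ nor Vistoli's
lemma. The integer to be inverted is explicit, and the action need not be
strict.
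\end{abstract}

\tableofcontents

\section*{Introduction}

Localisation theorems reduce an equivariant computation on a scheme to one on
its fixed locus. For torus actions they were proved by Thomason in K-theory
\cite{Tho92} and by Edidin--Graham for Chow groups \cite{EG98}.
Graber--Pandharipande \cite{GP99} extended them to the virtual classes of
\cite{BF97}. Once the Hopf map $\eta$ is inverted, the Euler classes of the
characters of a torus vanish and the method fails. Levine showed that in Witt
cohomology the normaliser $N$ of the diagonal torus $T\subset SL_2$ can take
the place of the torus \cite{Lev22a,Lev22b}. D'Angelo \cite{DA24a} extended
the virtual localisation formula to all $SL_\eta$-oriented ring spectra $\A$,
and it is this theorem that we reprove.

The proof in \cite{DA24a} has three stages. First, Euler classes are inverted
by computing $\A^\bullet(\BN)$. This uses Ananyevskiy's computation for $SL_2$
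\cite{Ana15}, the coefficients of $\mathrm{MSL}[\eta^{-1}]$ found by
Bachmann--Hopkins \cite{BH20}, and Levine's formulas in Witt cohomology
\cite{Lev19}. Second, Atiyah--Bott localisation is deduced from the
classification of homogeneous spaces under $N$, Leray spectral sequences and a
K\"unneth formula. Third, the argument of \cite{GP99} is carried out with
refined intersection products and a motivic form of Vistoli's lemma. For tori
and oriented theories there are more conceptual versions of the third stage
\cite{CKL17,AKLPR25}, which rest on the functoriality of virtual pull-backs.

We use none of these tools. Let $\Ot(n)$ be the representation of $N$ induced
from the character of weight $n$ of $T$, let $e_n$ be its Euler class, and let
$e$ be $e_1$ untwisted by the orientation. The first stage is replaced by a
statement about the sphere spectrum.

\begin{ipr}[Proposition \ref{key}]
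After inverting $\eta$ and $n$ in $\SH(\BN)$, the class $e_n$ divides $e_1^2$.
\end{ipr}

Noetherian induction then gives the second stage.

\begin{ithm}[Theorem \ref{AB}]
Let $X$ be an $N$-scheme and let $M>0$ be divisible by the orders of the
finite $T$-stabilisers of its points. Then
\[
\iota_*\colon \ABM(X^T,v)[(M\cdot e)^{-1}]\longrightarrow
\ABM(X,v)[(M\cdot e)^{-1}]
\]
is bijective for every twist $v$. For a semi-strict action, $X^T$ can be
replaced by $|X|^N$.
\end{ithm}

For the third stage, write the virtual class of $X\subset Y$ as $\Phi[Y]$,
where $\Phi$ is a composite of five maps. Each of them commutes with
push-forward from the fixed locus, up to an evident Euler class. This gives
the main theorem.

\begin{ithm}[Theorem \ref{VLF}]
Let $\A\in\SH(k)$ be an $SL_\eta$-oriented ring spectrum. Let $X$ be a closed
$N$-subscheme of a smooth $N$-scheme $Y$, with an $N$-linearised perfect
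obstruction theory $\varphi\colon(\E_1\to\E_0)\to\mathbb L_{X/k}$. Let $M>0$
be divisible by the orders of the finite $T$-stabilisers in $X$ and by the
non-zero weights of $T_Y|_{Y^T}$ and $\E_1|_{X^T}$. If the action on $X$ is
strict, then
\[
[X,\varphi]^{\vir}_N=\sum_j\iota_{j*}\Bigl(e(N^{\vir}_{\iota_j})^{-1}\cap
\bigl[|X|^N_j,\varphi^{(j)}\bigr]^{\vir}_N\Bigr)
\quad\text{in }\ \ABM(X,E_\bullet)[(M\cdot e)^{-1}].
\]
For an arbitrary action the formula holds with $X^T$ in place of
$\coprod_j|X|^N_j$.
\end{ithm}

In these statements $M$ is inverted in the coefficient spectrum, and $e$ is
then inverted in the resulting groups. This reading is implicit in
\cite{DA24a}, whose Key Lemma inverts power series in $e$ with coefficients in
$\A^\bullet(k)[1/M]$. It is also necessary: if $M$ is inverted only after
taking cohomology, the denominators can fail to be invertible for every $M$
(Example \ref{naive}). Nothing is lost by the convention, because Theorem
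\ref{VLF}(1) proves the formula under either reading for every $M$ with the
properties required in \cite{DA24a}.

Several ideas come from earlier work. The power map $\Ot(1)\to\Ot(n)$, the use
of the Hopf map in Lemma \ref{torus}, and the fact that the transfer from
$\BT$ annihilates $e$ are taken from Levine's computations in Witt cohomology
\cite[\S\S5--7]{Lev19}; see also \cite[\S3]{DA24a}. Our observation is that
they give divisibility in cohomotopy by a check at field-valued points.
Induction on generic slices is Thomason's method, used for $N$ in
\cite{Lev22a}; for general concentration theorems in oriented theories see
\cite{KR23}. The idea of starting from the fixed locus of the ambient scheme
is that of \cite{GP99}.

\section*{Notations and Conventions}

\begin{enumerate}
\item The base field $k$ has characteristic different from $2$. The group $N$
is generated by $T\simeq\mathbb G_m$ and
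$\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. An
\emph{$N$-scheme} is a quasi-projective $k$-scheme with an action of $N$. Maps
and bundles are equivariant unless we say otherwise. We usually omit
pull-backs of bundles and of cohomology classes from the notation.

\item Ring spectra are homotopy commutative. A ring spectrum is
\emph{$SL_\eta$-oriented} if it is $SL$-oriented and $\eta$ acts invertibly on
it. Throughout, $\A\in\SH(k)$ is such a spectrum.

\item For a quotient stack $\mathcal X$, the category $\SH(\mathcal X)$ is the
limit of the categories $\SH(S)$ over the schemes $S$ of finite type over $k$
with a smooth map to $\mathcal X$ \cite{CD24,KR22}. The localisation
$\SH(\mathcal X)\to\SH(\mathcal X)[\eta^{-1},n^{-1}]$ is given by tensoring
with $\one[\eta^{-1},n^{-1}]$, so it commutes with pull-backs.

\item If $T$ acts trivially on an $N$-scheme, a vector bundle $V$ on it is the
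sum of its weight bundles $V_n$, and $\sigma$ exchanges $V_n$ and $V_{-n}$.
Hence $V^{\fix}=V_0$ and $V^{\mov}=\bigoplus_{n\ne0}V_n$ are $N$-linearised.
If $Y$ is smooth, then $Y^T$ is smooth, with tangent bundle $T_Y^{\fix}$ and
normal bundle $T_Y^{\mov}$.

\item Following \cite{Lev22a,DA24a}, $|X|^N$ is the union of the
$\sigma$-stable irreducible components of $X^T$, and $X^T_{ind}$ is the union
of the irreducible components $Z$ with $Z\cap\sigma Z=\emptyset$. The action
is \emph{semi-strict} if these two sets cover $X^T$. For a \emph{strict}
action they are moreover disjoint, and this is all we use of strictness. In
that case $|X|^N$ is an open and closed subscheme of $X^T$, and we put
$|X|^N_j=|X|^N\cap Y_j$, where the $Y_j$ are the connected components of
$Y^T$.
\end{enumerate}

\section{Preliminaries}

\subsection{Equivariant BM Homology and its Operations}

Let $Z$ be an $N$-scheme, $f\colon[Z/N]\to\BN$ the structure map, and $v$ a
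virtual vector bundle on $Z$. Put
\[
\A^{a,b}_N(Z,v)=[\one,\Sigma^{a,b}\Sigma^vf^*\A],\qquad
\A^{\mathrm{BM}}_{a,b,N}(Z,v)=[\Sigma^{a,b}\Sigma^v\one,f^!\A],
\]
where brackets denote homotopy classes of maps in $\SH([Z/N])$. We write
$\A_N(Z,v)$ and $\ABM(Z,v)$ for the sums over all bidegrees. Cap product with
a class in $\A_N(Z,w)$ maps $\ABM(Z,v)$ to $\ABM(Z,v-w)$.

The Euler class of a vector bundle $V$ is the second map in the cofibre
sequence
\begin{equation}\label{euler}
\Sigma^\infty_+(V\setminus0)\longrightarrow\one\xrightarrow{\ e(V)\ }\Th(V).
\end{equation}
We also write $e(V)$ for its image in $\A^{0,0}_N(Z,V)$. It commutes with
pull-back, is multiplicative on direct sums, and is zero if $V$ has a nowhere
vanishing section.

We use the following standard properties. They are consequences of the six
operations and homotopy purity; see \cite{DJK21} for schemes and
\cite{CD24,KR22} for the extension of the formalism to quotient stacks. Only
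representable maps are involved.

\begin{enumerate}
\item[(F1)] A closed immersion $\iota$ has a push-forward $\iota_*$. A smooth
map $p\colon P\to Z$ has a pull-back $p^!\colon\ABM(Z,v)\to\ABM(P,v+T_p)$.
These maps are functorial, commute with each other in cartesian squares, and
are linear over the cohomology of the target.

\item[(F2)] For a closed immersion $i$ with open complement $j$, the triangle
$i_*i^!\to\mathrm{id}\to j_*j^*$ gives long exact localisation sequences. In
BM homology the boundary map commutes with closed push-forward and open
restriction, and is linear (in the graded sense) over the cohomology of the
ambient scheme.

\item[(F3)] If $p$ is a torsor under a vector bundle, then $p^!$ is bijective.
If $p\colon V\to Z$ is a vector bundle with zero section $z$, then
$z_*\alpha=p^!(e(V)\cap\alpha)$.

\item[(F4)] For smooth $Y$, let $[Y]\in\ABM(Y,T_Y)$ be the pull-back of $1$
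from $\Spec k$. Then $u\mapsto u\cap[Y]$ is a bijection
$\A_N(Y,v)\to\ABM(Y,T_Y-v)$. If $\iota\colon Y'\to Y$ is a closed immersion of
smooth $N$-schemes with normal bundle $V$, and
$u\cap[Y]=\iota_*(a\cap[Y'])$, then $u|_{Y'}=e(V)\,a$.
\end{enumerate}

\subsection{Virtual Fundamental Classes}\label{vfc}

We recall the definition used in \cite{Lev22b,DA24a}, which follows
\cite{GP99}. Let $X$ be a closed $N$-subscheme, with ideal $\I$, of a smooth
$N$-scheme $Y$. The perfect obstruction theory is given by an equivariant map
of complexes
\[
\varphi\colon(\E_1\to\E_0)\longrightarrow(\I/\I^2\to\Omega_Y|_X),
\]
with $\E_0$ and $\E_1$ locally free, whose mapping cone
\begin{equation}\label{cone}
\E_1\longrightarrow\I/\I^2\oplus\E_0\longrightarrow\Omega_Y|_X
\longrightarrow0
\end{equation}
is exact. Put $E_i=\Spec\Sym\E_i$ and $E_\bullet=E_0-E_1$. Let $C$ be the
normal cone of $X$ in $Y$, and let $D=C\times_XE_0$. The second map of
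\eqref{cone} defines a free action of $T_Y|_X$ on $D$. The first embeds the
quotient $D^{\vir}$ as a closed subscheme of $E_1$. We thus have maps
\begin{equation}\label{chain}
C\xleftarrow{\ p_0\ }D\xrightarrow{\ q\ }D^{\vir}\xrightarrow{\ c\ }E_1
\xrightarrow{\ p_1\ }X,
\end{equation}
where $p_0$, $q$, $p_1$ are torsors under $E_0$, $T_Y$, $E_1$ respectively,
and $c$ is a closed immersion.

Let $\mathrm{Def}=\Spec_Y\bigoplus_{n\in\mathbb Z}\I^nt^{-n}$, with
$\I^n=\mathcal O_Y$ for $n\le0$, be the deformation to the normal cone. Its
fibre over $t=0$ is $C$, with complement $Y\times\mathbb G_m$. The
specialisation map $\spc\colon\ABM(Y,v)\to\ABM(C,v)$ is pull-back to
$Y\times\mathbb G_m$, followed by multiplication by the symbol
$\{t\}\in\A^{1,1}(\mathbb G_m)$ and by the boundary map \cite{DJK21,Lev21}.

\begin{defn}
For a virtual bundle $v$ on $Y$ put
\[
\Phi=(p_1^!)^{-1}\circ c_*\circ(q^!)^{-1}\circ p_0^!\circ\spc\colon\
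\ABM(Y,T_Y+v)\longrightarrow\ABM(X,E_\bullet+v).
\]
The \emph{virtual fundamental class} is $[X,\varphi]^{\vir}_N=\Phi[Y]$.
\end{defn}

The first three maps take $[Y]$ successively to the fundamental classes $[C]$,
$[D]$, $[D^{\vir}]$, and $(p_1^!)^{-1}$ is the Gysin map of the zero section.
All the schemes involved lie over $Y$. So by (F1) and (F2), $\Phi$ commutes
with cap product by any class in $\A^{4r,2r}_N(Y)$.

\section{\texorpdfstring{$SL_\eta$-Oriented Theories on $\BN$}{SL-eta-Oriented Theories on BN}}

\subsection{Euler Classes and the Double Cover}

Let $\pi\colon\BT\to\BN$ be the \'etale double cover, and let $L$ be the line
bundle of weight one on $\BT$. For $n\ge1$ put
\[
\Ot(n)=\pi_*L^{\otimes n},\qquad e_n=e(\Ot(n)).
\]
The bundle $F=\Ot(1)$ is the standard representation of $N\subset SL_2$. Its
Thom class \cite{DA24b} is an invertible element of $\A^{4,2}(\BN,-F)$, and
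$e\in\A^{4,2}(\BN)$ is the product of this class with $e_1$.

Since $\pi$ is finite \'etale, $\pi_*\simeq\pi_\#$. The unit and the counit
define the transfer
\[
\tau\colon\one\longrightarrow\pi_*\one\simeq\pi_\#\one\longrightarrow\one
\qquad\text{in }\SH(\BN).
\]
It commutes with base change, and it equals $2$ wherever the cover splits.

\begin{lemma}\label{torus}
After inverting $\eta$, we have $\pi^*e_1=0$ in $\SH(\BT)$ and
$e_1\circ\tau=0$ in $\SH(\BN)$.
\end{lemma}

\begin{proof}
Work over $\BT$. The first map of \eqref{euler} factors as
\[
\Sigma^\infty_+(F\setminus0)\longrightarrow\Sigma^\infty_+\mathbb P(F)
\longrightarrow\one .
\]
On any scheme over which $F$ is trivial, the left arrow is induced by the Hopf
map $\mathbb A^2\setminus0\to\mathbb P^1$. Hence it becomes an equivalence
when $\eta$ is inverted. The right arrow has a section, because
$\pi^*F=L\oplus L^{-1}$. So the first map of \eqref{euler} has a section, and
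$\pi^*e_1=0$. By adjunction the composite $\pi_\#\one\to\one\to\Th(F)$ is
zero, and hence so is $e_1\circ\tau$.
\end{proof}

\subsection{The Key Lemma}

We need three known facts.

\begin{enumerate}
\item[(a)] For a field $K\supset k$, the endomorphism ring of $\one\in\SH(K)$
is $\mathrm{GW}(K)$, naturally in $K$. The hyperbolic form is killed by
$\eta$, so the Witt ring $\mathrm W(K)$ acts on $\SH(K)[\eta^{-1}]$. The
self-map $x\mapsto x^n$ of $\mathbb A^1/\mathbb G_m$ has as its degree a form
of rank $n$. See \cite{Mor12}, and \cite[Theorem 10.12]{BH21} for imperfect
fields.

\item[(b)] Let $\mathfrak p\subset\mathrm W(K)$ be a prime ideal other than
the ideal of forms of even rank. Then $2\notin\mathfrak p$, and $\mathfrak p$
contains the kernel of the signature $\mathrm W(K)\to\mathrm W(R)=\mathbb Z$
for some real closure $R$ of $K$ (Harrison, Lorenz--Leicht; see
\cite[Ch.~VIII, \S7]{Lam05}).

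\item[(c)] If $S$ is a Noetherian scheme of finite dimension, an object of
$\SH(S)$ is zero when its pull-backs to all residue fields are zero
\cite[Proposition B.3]{BH21}. Consequently, equivalences in $\SH(\BN)$ are
detected at field-valued points.
\end{enumerate}

The Weil restriction along $\pi$ of the power map $L\to L^{\otimes n}$ is a
non-linear map $F\to\Ot(n)$. On geometric fibres it is
$(x,y)\mapsto(x^n,y^n)$, so it preserves the zero section and its complement.
It therefore induces
\[
\psi\colon\Th(F)\longrightarrow\Th(\Ot(n)),\qquad\psi\circ e_1=e_n .
\]
Let $\xi\colon\Spec K\to\BN$ be a field-valued point. The fibre of $\pi$ over
$\xi$ is the spectrum of a quadratic \'etale $K$-algebra $K'$. Trivialise $L$
over $K'$. Then $\xi^*F$ and $\xi^*\Ot(n)$ both become the $K$-vector space
$K'$, and $\xi^*\psi$ becomes the self-map of $\Th(K')$ induced by
$z\mapsto z^n$. This map is multiplication by an element $d\in\mathrm{GW}(K)$.

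\begin{lemma}\label{unit}
The elements $d$ and $\xi^*\tau$ generate the unit ideal of
$\mathrm W(K)[1/n]$.
\end{lemma}

\begin{proof}
Let $\mathfrak p\subset\mathrm W(K)$ be a prime ideal with
$n\notin\mathfrak p$. We show that it misses $d$ or $\xi^*\tau$.

Suppose that $\mathfrak p$ is the ideal of forms of even rank. Then $n$ is
odd. Over an algebraic closure our map is $(x,y)\mapsto(x^n,y^n)$, so $d$ has
rank $n^2$ by (a). Thus $d\notin\mathfrak p$.

Otherwise choose $R$ as in (b). If $K'\otimes_KR\simeq R\times R$, then
$\xi^*\tau$ has signature $2$, so $\xi^*\tau\notin\mathfrak p$. If
$K'\otimes_KR\simeq R(\sqrt{-1})$, then over $R$ our map is the base change of
$z\mapsto z^n$ on the $\mathbb Q$-vector space $\mathbb Q(\sqrt{-1})$. The
signature of an element of $\mathrm{GW}(\mathbb Q)$ is the degree of its real
realisation, since both send $\langle a\rangle$ to the sign of $a$. The map
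$z\mapsto z^n$ has degree $n$ on $\mathbb C\cup\{\infty\}$. So $d$ has
signature $n$, and $d\notin\mathfrak p$.
\end{proof}

\begin{pr}[Key Lemma]\label{key}
In $\SH(\BN)[\eta^{-1},n^{-1}]$ the map $e_1\otimes e_1$ factors through
$e_n$. In particular, if $n$ is invertible in $\A$, then $e_n$ becomes
invertible in the twisted $\A$-cohomology of $\BN$ once $e$ is inverted.
\end{pr}

\begin{proof}
Invert $\eta$ and $n$, and let $Q$ be the fibre of $\psi$. At a field-valued
point $\xi$, the object $\xi^*Q$ is the fibre of multiplication by $d$, so
$d^2$ acts on it by zero. By Lemma \ref{unit}, $\xi^*\tau$ acts on it
invertibly. By (c), $\tau$ acts invertibly on $Q$. Since $e_1\circ\tau=0$, the
map $\mathrm{id}\otimes e_1\colon Q\to Q\otimes\Th(F)$ is zero. The composite
\[
Q\longrightarrow\Th(F)\xrightarrow{\ \mathrm{id}\otimes e_1\ }
\Th(F)\otimes\Th(F)
\]
factors through that map, so it is zero too. Hence
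$\mathrm{id}\otimes e_1=y\circ\psi$ for some
$y\colon\Th(\Ot(n))\to\Th(F)^{\otimes2}$. Composing with $e_1$ gives
$e_1\otimes e_1=y\circ e_n$.

If $n$ is invertible in $\A$, then $y$ defines a class in
$\A^{0,0}(\BN,2F-\Ot(n))$ with $y\,e_n=e_1^2$.
\end{proof}

\subsection{Inverting an Integer}

\begin{notation}\label{conv}
The spectrum $\A[1/M]$ is again $SL_\eta$-oriented. We put
\[
\ABM(Z,v)[(M\cdot e)^{-1}]:=\A[1/M]^{\mathrm{BM}}_N(Z,v)[e^{-1}].
\]
\end{notation}

The following example explains why $M$ is inverted in the coefficients. It is
not used in the proofs.

\begin{exa}\label{naive}
Let $k=\mathbb R$, and let $\A$ be the image of $KU[1/2]$ under the right
adjoint of real realisation. Thus $\A^{a,b}(S)=KU[1/2]^{a-b}(S(\mathbb R))$
for smooth $S$. This ring spectrum is $SL_\eta$-oriented, because $\eta$
realises to $\pm2$ and $KU[1/2]$ has multiplicative Thom classes for oriented
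real bundles.

The torus $SO_2\subset SL_2$ fixes a real point of the variety $SL_2/N$ of
maximal tori. This gives a map $\mathcal BSO_2\to\BN$, along which $\Ot(n)$
pulls back to the rotation representation of weight $n$. Setting the Bott
element equal to $1$, we obtain a ring homomorphism
\[
\A^\bullet(\BN)\longrightarrow KU[1/2]^0(BS^1)=\mathbb Z[1/2][[x]].
\]
It takes $e$ and $e_3$ (untwisted by the orientation) to unit multiples of $x$
and $(1+x)^3-1$. Substitute $x=\zeta-1$ in the field $\mathbb Q_3(\zeta)$,
where $\zeta$ is a primitive cube root of unity. Then $e_3$ goes to zero,
while $Me$ does not for any $M>0$. So $e_3$ is not invertible in the ring
obtained from $\A^\bullet(\BN)$ by inverting the element $Me$. But $e_3$ is
the denominator of the localisation formula when $X=Y$ is the representation
space of $\Ot(3)$.
\end{exa}

\section{Atiyah--Bott and Virtual Localisation Formulas}

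Fix a multiple $s\in\A^{4r,2r}(\BN)$ of $e$; the main case is $s=e$. A class
$a\in\A^{0,0}_N(Z,v)$ is called \emph{invertible on $Z$} if it has an inverse
in $\A_N(Z,-v)[s^{-1}]$. If the class $0$ is invertible on $Z$, then all
localised cohomology and BM homology groups of $N$-schemes over $Z$ vanish.

\begin{rmk}\label{signs}
Sums of twists are reordered by the symmetry of $\SH$. The switch of
$V\oplus V$ fixes $e(V)^2$, so it acts trivially on the localised groups once
$e(V)$ is invertible. Cancelling $e(V)$ against $e(V)^{-1}$ therefore
introduces no sign.
\end{rmk}

\subsection{Atiyah--Bott Localisation}

\begin{lemma}\label{generic}
Let $Z$ be an $N$-scheme and $a\in\A^{0,0}_N(Z,v)$. Suppose that every
non-empty reduced closed $N$-subscheme of $Z$ has a non-empty $T$-stable open
subset $U$ such that $U\cap\sigma U$ is empty or $a$ is invertible on
$U\cap\sigma U$. Then $a$ is invertible on $Z$.
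\end{lemma}

\begin{proof}
Cohomology is insensitive to nilpotents, so we may assume that $Z$ is reduced
and non-empty. Take $U\subset Z$ as in the statement. If $U\cap\sigma U$ is
empty, then $[(U\sqcup\sigma U)/N]=[U/T]$. On this stack $e=0$ by Lemma
\ref{torus}, so every class is invertible on $U\sqcup\sigma U$. In both cases
$a$ is invertible on a non-empty $N$-stable open subset $Z^\circ$. By
Noetherian induction it is also invertible on the reduced complement $Z'$.

Consider the localisation sequence
\[
\cdots\to\A_{N,Z'}(Z,w)\to\A_N(Z,w)\to\A_N(Z^\circ,w)\to\cdots .
\]
The groups with supports in $Z'$ are modules over the twisted cohomology of
$Z'$. So after inverting $s$, multiplication by $a$ from twist $-v$ to twist
$0$ is bijective on the outer terms. By the five lemma it is bijective on the
middle term, and $a$ is invertible.
\end{proof}

\begin{co}\label{ind}
The localised groups of any $N$-scheme over $X^T_{ind}$ vanish.
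\end{co}

\begin{proof}
Apply Lemma \ref{generic} to $Z=X^T_{ind}$ and $a=0$, choosing $U$
irreducible. Then $U$ lies in one irreducible component of $X^T_{ind}$, so
$U\cap\sigma U=\emptyset$.
\end{proof}

\begin{thm}[Atiyah--Bott Localisation]\label{AB}
Let $X$ be an $N$-scheme. Suppose that $e_n$ is invertible on $\Spec k$
whenever $\mu_n$ is the $T$-stabiliser of a point of $X$. By Proposition
\ref{key}, this holds if these integers $n$ are invertible in $\A$. Then
\[
\iota_*\colon\ABM(X^T,v)[s^{-1}]\longrightarrow\ABM(X,v)[s^{-1}]
\]
is bijective for every virtual bundle $v$ on $X$. If the action is
semi-strict, the same holds with $|X|^N$ in place of $X^T$.
\end{thm}

\begin{proof}
By (F2) it suffices to show that $0$ is invertible on $X\setminus X^T$. We
check the hypothesis of Lemma \ref{generic}. Thomason's generic slice theorem
\cite[Proposition 4.10]{Tho86} says that a non-empty reduced separated
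$T$-scheme of finite type has a non-empty $T$-stable open subset
$U\simeq(T/H)\times U_0$, where $H\subset T$ is a subgroup scheme and $T$ acts
trivially on $U_0$. For a subscheme of $X\setminus X^T$ we have $H=\mu_n$,
with $n$ as in the statement.

The coordinate of $T/\mu_n$ trivialises $L^{\otimes n}$ on $[U/T]$. A nowhere
vanishing section of $L^{\otimes n}$ on $[(U\cap\sigma U)/T]$ gives a nowhere
vanishing section of $\Ot(n)=\pi_*L^{\otimes n}$ on $[(U\cap\sigma U)/N]$. So
the invertible class $e_n$ is zero on $U\cap\sigma U$, as required.

For a semi-strict action, $X^T\setminus|X|^N$ is contained in $X^T_{ind}$, and
we conclude by Corollary \ref{ind} and (F2).
\end{proof}

\subsection{Euler Classes of Moving Bundles}

\begin{lemma}\label{moving}
Let $Z$ be an $N$-scheme on which $T$ acts trivially, and let $V=V^{\mov}$ be
a vector bundle on $Z$. If $e_n$ is invertible on $\Spec k$ for every positive
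weight $n$ of $V$, then $e(V)$ is invertible on $Z$.
\end{lemma}

\begin{proof}
Since $\sigma$ exchanges $V_n$ and $V_{-n}$, we have
$V\simeq\bigoplus_{n>0}\pi_*V_n$, where $\pi$ now denotes $[Z/T]\to[Z/N]$. In
Lemma \ref{generic} choose $U$ so that each $V_n|_U$ is free, say of rank
$r_n$. On $U\cap\sigma U$ we get $V\simeq\bigoplus_{n>0}\Ot(n)^{\oplus r_n}$,
so $e(V)=\prod_{n>0}e_n^{r_n}$ is invertible there.
\end{proof}

The next lemma accounts for the Euler classes in the final formula. It holds
before localisation.

\begin{lemma}\label{torsor}
Let $\iota\colon Z'\to Z$ be a closed immersion of $N$-schemes, and let $V$ be
a vector bundle on $Z$ with $V|_{Z'}=V'\oplus V''$. Let $p\colon P\to Z$ be a
$V$-torsor, $p'\colon P'\to Z'$ a $V'$-torsor, and
$\tilde\iota\colon P'\to P$ a $V'$-equivariant map over $\iota$. Then
$\tilde\iota$ is a closed immersion, and
\[
\tilde\iota_*\,p'^!\alpha=p^!\,\iota_*\bigl(e(V'')\cap\alpha\bigr)
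\]
for every virtual bundle $v$ on $Z$ and every $\alpha\in\ABM(Z',v+V'')$.
\end{lemma}

\begin{proof}
By base change (F1) we may assume that $Z'=Z$. The map $P'\times_ZV''\to P$,
$(x,w)\mapsto\tilde\iota(x)+w$, is a map of $V$-torsors and hence an
isomorphism. It identifies $P$ with the vector bundle $p'^*V''$ over $P'$, and
$\tilde\iota$ with its zero section. Now apply (F3) to $p'^!\alpha$.
\end{proof}

\subsection{Virtual Localisation Formula}

Let $X\subset Y$ and $\varphi$ be as in \S\ref{vfc}. Put $Y'=Y^T$ and
$X'=X^T=X\cap Y'$, so that the ideal of $X'$ in $Y'$ is
$\I'=\I\mathcal O_{Y'}$. Fixed and moving parts are taken after restriction to
$X'$ or $Y'$. We have a commutative diagram with surjective vertical maps
\begin{equation}\label{fixed}
\begin{array}{ccccccc}
\E_1|_{X'}&\longrightarrow&(\I/\I^2\oplus\E_0)|_{X'}&\longrightarrow&
\Omega_Y|_{X'}&\longrightarrow&0\\
\downarrow&&\downarrow&&\downarrow\\
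\E_1^{\fix}&\longrightarrow&\I'/\I'^2\oplus\E_0^{\fix}&\longrightarrow&
\Omega_{Y'}|_{X'}&\longrightarrow&0 .
\end{array}
\end{equation}
The fixed part of the top row is exact. It maps onto the bottom row,
bijectively on the first and third terms, so the bottom row is exact too. This
row defines the induced perfect obstruction theory $\varphi^{\fix}$ on $X'$ of
\cite[Proposition 1]{GP99}. For a strict action, $\varphi^{(j)}$ denotes its
restriction to $|X|^N_j$.

We mark with a prime the objects of \S\ref{vfc} formed from $X'\subset Y'$ and
$\varphi^{\fix}$. The surjections $\I^n\to\I'^n$ give a closed immersion
$\mathrm{Def}'\to\mathrm{Def}$ over $\mathbb A^1$. It restricts to
$Y'\times\mathbb G_m\to Y\times\mathbb G_m$ and to a closed immersion
$C'\to C$. By \eqref{fixed}, the resulting closed immersion $D'\to D$ is
equivariant for $T_{Y'}=T_Y^{\fix}\subset T_Y$ and lies over
$E_1^{\fix}\subset E_1$. So we obtain a commutative diagram
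\begin{equation}\label{ladder}
\begin{array}{ccccccccc}
C'&\xleftarrow{\ p_0'\ }&D'&\xrightarrow{\ q'\ }&D'^{\,\vir}&
\xrightarrow{\ c'\ }&E_1^{\fix}&\xrightarrow{\ p_1'\ }&X'\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
C&\xleftarrow{\ p_0\ }&D&\xrightarrow{\ q\ }&D^{\vir}&
\xrightarrow{\ c\ }&E_1&\xrightarrow{\ p_1\ }&X
\end{array}
\end{equation}
whose vertical maps are closed immersions. We denote all of them, and also
$Y'\to Y$, by $\iota$.

\begin{pr}\label{push}
Suppose that $e(E_0^{\mov})$ is invertible on $X'$. Then for every
$\alpha\in\ABM(Y',T_Y)[s^{-1}]$,
\[
\Phi(\iota_*\alpha)=\iota_*\Bigl(e(E_1^{\mov})\,e(T_Y^{\mov})\,
e(E_0^{\mov})^{-1}\cap\Phi'(\alpha)\Bigr).
\]
\end{pr}

\begin{proof}
We move $\iota_*$ past each of the five factors of $\Phi$:
\begin{align*}
\spc\,\iota_*\beta&=\iota_*\,\spc'\beta,\\
p_0^!\,\iota_*\beta&=\iota_*\bigl(e(E_0^{\mov})^{-1}\cap(p_0')^!\beta\bigr),\\
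(q^!)^{-1}\iota_*\beta&=\iota_*\bigl(e(T_Y^{\mov})\cap((q')^!)^{-1}\beta\bigr),\\
c_*\,\iota_*\beta&=\iota_*\,c'_*\beta,\\
(p_1^!)^{-1}\iota_*\beta&=\iota_*\bigl(e(E_1^{\mov})\cap((p_1')^!)^{-1}\beta\bigr).
\end{align*}
The first line holds because pull-back to the product with $\mathbb G_m$,
multiplication by $\{t\}$ and the boundary map all commute with closed
push-forward, by (F1) and (F2). The fourth is functoriality. The second, third
and fifth are Lemma \ref{torsor} for the squares of \eqref{ladder} containing
$p_0$, $q$ and $p_1$, with $V''=E_0^{\mov}$, $T_Y^{\mov}$ and $E_1^{\mov}$
respectively. These Euler classes are pulled back from $X'$, so they commute
with the operations along the top row of \eqref{ladder}. Composing the five
identities gives the claim.
\end{proof}

\begin{defn}\label{adm}
We call $s$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $\iota_*\colon\ABM(X^T,E_\bullet)[s^{-1}]\to
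\ABM(X,E_\bullet)[s^{-1}]$ is surjective;
\item[(ii)] $e(T_Y^{\mov})$ is invertible on $Y^T$, and $e(E_0^{\mov})$ and
$e(E_1^{\mov})$ are invertible on $X^T$.
\end{enumerate}
We then put $e(N^{\vir})=e(E_0^{\mov})\,e(E_1^{\mov})^{-1}$. For a strict
action, $e(N^{\vir}_{\iota_j})$ denotes its restriction to $|X|^N_j$, and
$\iota_j$ the inclusion of $|X|^N_j$ in $X$.
\end{defn}

\begin{thm}[Virtual Localisation Formula]\label{VLF}
Let $\A\in\SH(k)$ be an $SL_\eta$-oriented ring spectrum. Let $X$ be a closed
$N$-subscheme of a smooth $N$-scheme $Y$, with an $N$-linearised perfect
obstruction theory $\varphi$.
\begin{enumerate}
\item[(1)] If $s$ is admissible, then
\[
[X,\varphi]^{\vir}_N=\iota_*\Bigl(e(N^{\vir})^{-1}\cap
[X^T,\varphi^{\fix}]^{\vir}_N\Bigr)\quad\text{in }\ \ABM(X,E_\bullet)[s^{-1}].
\]
If moreover the action on $X$ is strict, then
\[
[X,\varphi]^{\vir}_N=\sum_j\iota_{j*}\Bigl(e(N^{\vir}_{\iota_j})^{-1}\cap
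\bigl[|X|^N_j,\varphi^{(j)}\bigr]^{\vir}_N\Bigr).
\]
\item[(2)] Let $M>0$ be divisible by the orders of the finite $T$-stabilisers
in $X$ and by the non-zero weights of $T_Y|_{Y^T}$ and $\E_1|_{X^T}$. Such an
$M$ exists, and $s=e$ is admissible for $\A[1/M]$. Hence the formulas of
\textup{(1)} hold in $\ABM(X,E_\bullet)[(M\cdot e)^{-1}]$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By (F4) there is a class $u\in\A_N(Y)[s^{-1}]$ of bidegree $(0,0)$ with
\[
u\cap[Y]=\iota_*\bigl(e(T_Y^{\mov})^{-1}\cap[Y']\bigr),
\]
and it satisfies $u|_{Y'}=1$. By (i) we can write $\Phi[Y]=\iota_*\beta$ for a
class $\beta$ on $X'$. Therefore
\[
u\cap\Phi[Y]=\iota_*(u|_{X'}\cap\beta)=\Phi[Y].
\]
On the other hand, the linearity of $\Phi$ and Proposition \ref{push} give
\[
u\cap\Phi[Y]=\Phi\Bigl(\iota_*\bigl(e(T_Y^{\mov})^{-1}\cap[Y']\bigr)\Bigr)
=\iota_*\Bigl(e(E_1^{\mov})\,e(E_0^{\mov})^{-1}\cap\Phi'[Y']\Bigr).
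\]
In the last step we moved $e(T_Y^{\mov})^{-1}$ past $\Phi'$, using (F1) and
(F2), and cancelled it. This proves the first formula.

For a strict action, $X^T$ is the disjoint union of the $|X|^N_j$ and of an
open and closed subscheme supported on $X^T_{ind}$. The latter contributes
zero by Corollary \ref{ind}. The five factors of $\Phi'$ commute with
restriction to open subsets of $Y'$. So the component of $\Phi'[Y']$ on
$|X|^N_j$ is the virtual class of $\varphi^{(j)}$, and the second formula
follows.

(2) Only finitely many stabilisers occur in $X$, by the generic slice theorem
and Noetherian induction, so $M$ exists. Condition (i) follows from Theorem
\ref{AB}. The cokernel of $\E_1\to\E_0$ is $\Omega_X$, which is a quotient of
$\Omega_Y|_X$. Hence each weight of $\E_0|_{X^T}$ is a weight of $\E_1$ or of
$\Omega_Y$. So all weights of $T_Y^{\mov}$, $E_0^{\mov}$ and $E_1^{\mov}$
divide $M$, and (ii) follows from Proposition \ref{key} and Lemma
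\ref{moving}.
\end{proof}

\begin{rmk}
The integer in \cite{DA24a} is a product $M=M_0\prod M_i^XM_j^Y$. There $M_0$
is chosen so that Atiyah--Bott localisation holds for $X$, and the other
factors so that $e(T_Y^{\mov})$ is invertible and
$e(N^{\vir}_{\iota_j})^{\pm1}$ is defined. In view of Corollary \ref{ind},
these requirements give (i) and (ii). So part (1), applied to $\A[1/M]$ with
$s=e$ or to $\A$ with $s=Me$, proves the formula for any such integer, under
either reading of the localisation.

One can also leave the coefficients unchanged in all cases by inverting more
Euler classes. Theorem \ref{AB} and Lemma \ref{moving} show that
$s=e\prod_{n\mid M}e_n^2$ is admissible for $\A$ itself, where $M$ is as in
(2) and $e_n^2$ is untwisted by the orientation.
\end{rmk}

Witt theory $\mathrm{KW}$ is $SL_\eta$-oriented, so we obtain in particular:

\begin{co}[Virtual Localisation for Witt Theory]
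For a strict action and $M$ as in Theorem \ref{VLF}\textup{(2)},
\[
[X,\varphi]^{\vir}_N=\sum_j\iota_{j*}\Bigl(e(N^{\vir}_{\iota_j})^{-1}\cap
\bigl[|X|^N_j,\varphi^{(j)}\bigr]^{\vir}_N\Bigr)
\quad\text{in }\ \mathrm{KW}^{\mathrm{BM}}_N(X,E_\bullet)[(M\cdot e)^{-1}].
\]
\end{co}

\end{document}
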